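# Lifshitz tails for random Laurent matrices from a rank-one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebert and Rojas-Molina proved that a Laurent matrix perturbed by an i.i.d. potential has Lifshitz exponent $1/b$, where $b$ is the largest order of a zero of the symbol. We give a short, self-contained proof. It uses no Dirichlet–Neumann bracketing, spectral gap estimate, Temple inequality or periodic approximation, and it quotes no concentration inequality. The upper bound uses the symbol only through the measure of one sublevel set. The proof also gives more: it determines $\ln N(E)$, up to constant factors and a constant rescaling of the energy, for every admissible single-site distribution.

## 1. Introduction

### 1.1 The model

Let $f\ge 0$ be a bounded measurable function on $\mathbb T=\mathbb R/2\pi\mathbb Z$. The Laurent operator $T$ on $\ell^2(\mathbb Z)$ with symbol $f$ is defined by
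$$\widehat{T\psi}=f\hat\psi,\qquad \hat\psi(k)=\sum_x\psi(x)e^{-ikx}.$$
Let $H=T+V$, where $V$ is multiplication by i.i.d. random variables $\omega_x$. We assume throughout that their law is not a point mass and that the infimum of its support is $0$. Put
$$F(E)=\mathbb P(\omega_0\le E),\qquad I(E)=\frac1{2\pi}\,\bigl|\{k\in\mathbb T: f(k)\le E\}\bigr|.$$
Thus $F(0)<1$, and $F(E)>0$ for all $E>0$.

For $\Lambda=[-L,L]\cap\mathbb Z$, let $H_\Lambda$ be the matrix $1_\Lambda H1_\Lambda$ on $\ell^2(\Lambda)$, and let $\mathcal N_\Lambda(E)$ be the number of its eigenvalues that are at most $E$. The integrated density of states is the almost sure limit
$$N(E)=\lim_{L\to\infty}\frac{\mathcal N_\Lambda(E)}{|\Lambda|}=\lim_{L\to\infty}\frac{\mathbb E\,\mathcal N_\Lambda(E)}{|\Lambda|}.\tag{1}$$
All our estimates are made in finite volume. For completeness, the appendix proves the standard fact that (1) exists outside a countable set of energies, and explains why that set does not matter.

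**Theorem A** (Gebert and Rojas-Molina [1]). *Let $f\ge0$ be continuous, with zero set $\{k_1,\dots,k_M\}$, $M\geq 1$. Suppose that for each $i$ there is $\beta_i>0$ such that $f(k)/|k-k_i|^{\beta_i}$ has a finite positive limit as $k\to k_i$. Let $b=\max_i\beta_i$. Then*
$$\limsup_{E\searrow0}\frac{\ln|\ln N(E)|}{\ln E}\le-\frac1b .\tag{2}$$
*If moreover $\mathbb P(\omega_0<\varepsilon)\ge C\varepsilon^\kappa$ for some $C,\kappa>0$ and all small $\varepsilon>0$, then*
$$\lim_{E\searrow0}\frac{\ln|\ln N(E)|}{\ln E}=-\frac1b .\tag{3}$$

In [1] the symbol is also assumed to be Hölder continuous and piecewise $C^1$. We do not need this.

### 1.2 Earlier proofs

For the discrete Laplacian, the standard proof uses Dirichlet–Neumann bracketing and Temple's inequality (Simon [2]). Gebert and Rojas-Molina [3] extended it to fractional Laplacians. Klopp [4] treated exponentially decaying hopping by periodic approximation. Klopp's Floquet-theoretic methods [4, 5] are also used in recent work on long-range models [6]. A recent dynamical proof covers the one-dimensional nearest-neighbour model [7].

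The only proof I know of Theorem A for all $b>0$ is the original one. It combines:

- a comparison of $f$ with fractional powers of trigonometric polynomials;
- a bracketing theorem and a Neumann gap estimate for banded Toeplitz matrices, both imported from [8];
- operator monotonicity of $x\mapsto x^s$;
- a Temple inequality for degenerate ground states;
- an analysis of the Neumann ground state space;
- a large deviation estimate.

### 1.3 What is new

We replace these steps by a comparison of $H_\Lambda$ with a sum of independent rank-one matrices, followed by one differential inequality. The tools are the min–max principle and Jensen's inequality. Several zeros, zeros of high order and zeros of fractional order need no separate treatment. We obtain the following stronger statement.

**Theorem B.** *Let $f\ge0$ be bounded and measurable. Suppose that for some $b,C_0>0$ and $k_0\in\mathbb T$,*
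$$I(E)\le C_0E^{1/b}\ \text{ for small }E>0,\qquad f(k_0+k)\le C_0|k|^b\ \text{ for }|k|\le\pi.\tag{4}$$
*Then there are $c,C>0$ such that, for all small $E>0$,*
$$F(cE)^{\,CE^{-1/b}}\ \le\ N(E)\ \le\ F(CE)^{\,cE^{-1/b}}.\tag{5}$$
*Consequently (2) holds, and (3) holds if and only if $\ln|\ln F(E)|=o(|\ln E|)$ as $E\searrow 0$.*

For example, if $\omega_0$ is uniform on $[0,1]$, then (5) gives $|\ln N(E)|\asymp E^{-1/b}|\ln E|$. The upper bound in [1] does not contain this logarithm. Rates that depend on $F$ in this way were known for other models, including the lattice Laplacian [9] and continuum operators generated by Lévy processes [10].

**Sources of the ideas.** That low-energy states are concentrated both in momentum and on sites of small potential is the idea behind the uncertainty principle arguments of Klopp [5]. Step 2 of Proposition 2 proves a special case of the matrix Chernoff bound of Ahlswede–Winter [11] and Tropp [12]. Their proofs use the Golden–Thompson inequality and Lieb's concavity theorem, respectively, whereas here the elementary Lemma 1 suffices. The differential inequality is in the spirit of Stein's method for concentration [13, 14]. Matrix concentration was applied to band-limited functions in [15]. I am not aware of an earlier use of it for Lifshitz tails. The lower bound is the classical trial function argument, arranged so that it needs no bracketing.

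## 2. The upper bound

We write $uu^*$ for the operator $\psi\mapsto\langle u,\psi\rangle u$.

**Lemma 1.** *For a positive semidefinite matrix $B$, a vector $u$ and $t\ge0$,*
$$\langle u,e^{t(B+uu^*)}u\rangle\le e^{t\|u\|^2}\langle u,e^{tB}u\rangle .$$

*Proof.* Write $u=\sqrt r\,v$ with $\|v\|=1$. The numbers $\mu_j=\langle v,B^jv\rangle$ are the moments of a probability measure on $[0,\infty)$. By Jensen's inequality, $\mu_j\le\mu_s^{j/s}$ for $1\le j\le s$. Hence $\mu_i\mu_j\le\mu_{i+j}$ for all $i,j\geq 0$.

Expand $\langle v,(B+rvv^*)^nv\rangle$ into $2^n$ terms. A term with $p$ factors $rvv^*$ equals $r^p\mu_{j_0}\cdots\mu_{j_p}$, where $j_0+\dots+j_p=n-p$. It is therefore at most $r^p\mu_{n-p}$, and so
$$\langle v,(B+rvv^*)^nv\rangle\le\sum_{p=0}^n\binom np r^p\mu_{n-p}=\langle v,(B+r)^nv\rangle .$$
Multiply by $r\,t^n/n!$ and sum over $n$. ∎

**Proposition 2.** *Let $f\geq 0$ be any bounded measurable symbol. Let $\lambda,\rho>0$ satisfy $I(\lambda)\le\rho$, and put $q=F(\lambda)$. Then for every $\Lambda$ and every $E>0$,*
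$$\frac{\mathbb E\,\mathcal N_\Lambda(E)}{|\Lambda|}\le q^{\,(1-\sqrt q-3E/\lambda)/(2\rho)}.$$

*Proof.* **Step 1: comparison with a sum of rank-one matrices.** Let $\xi_x$ be the indicator of the event $\{\omega_x\le\lambda\}$. On $\ell^2(\mathbb Z)$, let $P$ be the orthogonal projection onto the frequencies $\{f\le\lambda\}$, and let $Q$ be the orthogonal projection onto the sites $\{x\in\Lambda:\xi_x=1\}$. Write $P^\perp=1-P$ and $Q^\perp=1-Q$.

Let $\psi\in\ell^2(\Lambda)\subset\ell^2(\mathbb Z)$. Then
$$\lambda\|P^\perp\psi\|^2\le\langle\psi,T\psi\rangle,\qquad \lambda\|Q^\perp\psi\|^2\le\langle\psi,V\psi\rangle .$$
Since $\|Q^\perp P\psi\|\le\|Q^\perp\psi\|+\|P^\perp\psi\|$, we get
$$\begin{aligned}\|\psi\|^2-\|QP\psi\|^2&=\|P^\perp\psi\|^2+\|Q^\perp P\psi\|^2\\&\le3\bigl(\|P^\perp\psi\|^2+\|Q^\perp\psi\|^2\bigr)\le\frac3\lambda\langle\psi,H_\Lambda\psi\rangle .\end{aligned}\tag{6}$$

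For $x\in\Lambda$ define the nonrandom vector $u_x=1_\Lambda P\delta_x\in\ell^2(\Lambda)$. It satisfies $\langle u_x,\psi\rangle=(P\psi)(x)$, and
$$\|u_x\|^2\le\|P\delta_x\|^2=I(\lambda)\le\rho,\qquad\sum_{x\in\Lambda}u_xu_x^*\le1 .\tag{7}$$
The equality is Plancherel's theorem, and the last inequality follows from $\|P\psi\|\le\|\psi\|$.

The matrix
$$A=\sum_{x\in\Lambda}\xi_x\,u_xu_x^*\ \ge 0$$
has quadratic form $\|QP\psi\|^2$, so (6) says that $A\ge1-3H_\Lambda/\lambda$. By the min–max principle, $A$ has at least $\mathcal N_\Lambda(E)$ eigenvalues that are at least $1-3E/\lambda$. Hence, for $t\ge0$,
$$\mathbb E\,\mathcal N_\Lambda(E)\le e^{-t(1-3E/\lambda)}Z(t),\qquad\text{where } Z(t)=\mathbb E\operatorname{Tr}e^{tA}.\tag{8}$$

**Step 2: a differential inequality for $Z$.** Let $A_x$ be the matrix $A$ with $\xi_x$ replaced by $1$. It is independent of $\xi_x$, and it equals $A$ when $\xi_x=1$. Therefore
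$$Z'(t)=\sum_{x\in\Lambda}\mathbb E\bigl[\xi_x\langle u_x,e^{tA}u_x\rangle\bigr]=q\sum_{x\in\Lambda}\mathbb E\langle u_x,e^{tA_x}u_x\rangle .$$
In every realization, $A_x$ is either $A$ or $A+u_xu_x^*$. So Lemma 1 and (7) give
$$Z'(t)\le qe^{t\rho}\sum_{x\in\Lambda}\mathbb E\langle u_x,e^{tA}u_x\rangle\le qe^{t\rho}Z(t).$$

Put $t_0=\ln(1/q)/(2\rho)$. On $[0,t_0]$ we have $qe^{t\rho}\le\sqrt q$. Since $Z(0)=|\Lambda|$, it follows that $Z(t_0)\le|\Lambda|\,e^{t_0\sqrt q}$. Now take $t=t_0$ in (8). ∎

## 3. The lower bound

**Proposition 3.** *Suppose that $f(k_0+k)\le C_0|k|^b$ for $|k|\le\pi$. For every small $E>0$ there is a positive integer $\ell=O(E^{-1/b})$ such that, for every $\Lambda$,*
$$\mathbb E\,\mathcal N_\Lambda(E)\ge\tfrac12\,\bigl\lfloor|\Lambda|/\ell\bigr\rfloor\,F(E/4)^\ell .$$

*Proof.* **Step 1: a trial function.** Fix an integer $m$ with $2m>b+1$. For $n\ge1$, the Dirichlet kernel $D(k)=\sum_{j=0}^{n-1}e^{-ijk}$ satisfies
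$$|D(k)|\le\min(n,\pi/|k|)\ \text{ for }|k|\le\pi,\qquad|D(k)|\ge n\cos 1\geq n/2\ \text{ for }|k|\le1/n .$$
Let $\varphi$ be a unit vector with $\hat\varphi(k)$ proportional to $D(k-k_0)^m$. It is supported in $\ell=mn$ consecutive sites, and
$$\langle\varphi,T\varphi\rangle=\frac{\int_{-\pi}^\pi f(k_0+k)|D(k)|^{2m}\,dk}{\int_{-\pi}^\pi|D(k)|^{2m}\,dk}\le\frac{C_0\int_{\mathbb R}|k|^b\min(n,\pi/|k|)^{2m}\,dk}{(2/n)(n/2)^{2m}}=C_1n^{-b}.$$
The substitution $k=s/n$ shows that $C_1$ does not depend on $n$, and $C_1$ is finite because $2m>b+1$. Choose $n=\lceil(4C_1/E)^{1/b}\rceil$, so that $\langle\varphi,T\varphi\rangle\le E/4$.

**Step 2: counting.** Place $\lfloor|\Lambda|/\ell\rfloor$ disjoint blocks of $\ell$ consecutive sites in $\Lambda$, and let $\varphi_j$ be a translate of $\varphi$ supported in block $j$. Call a block *good* if $\omega_x\le E/4$ at all its sites. This has probability $F(E/4)^\ell$.

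Let $\Pi$ be the spectral projection of $H_\Lambda$ onto $[0,E]$. Since $H_\Lambda\ge0$, we have $\Pi\ge1-H_\Lambda/E$. For a good block, $\langle\varphi_j,H_\Lambda\varphi_j\rangle\le E/2$, and so $\langle\varphi_j,\Pi\varphi_j\rangle\ge\frac12$. The $\varphi_j$ are orthonormal, hence
$$\mathcal N_\Lambda(E)=\operatorname{Tr}\Pi\ge\sum_j\langle\varphi_j,\Pi\varphi_j\rangle\ge\tfrac12\,\#\{\text{good blocks}\}.$$
Take expectations. ∎

## 4. Proofs of the theorems

*Proof of Theorem B.* Since $F$ is right-continuous and $F(0)<1$, there is $\eta\in(0,\frac12)$ with $\sqrt{F(\lambda)}\le1-2\eta$ for all small $\lambda$. For small $E$, apply Proposition 2 with $\lambda=3E/\eta$ and $\rho=C_0\lambda^{1/b}$. Letting $L\to\infty$ gives
$$N(E)\le F(3E/\eta)^{\eta/(2\rho)},$$
which is the upper bound in (5).

Fix $s>0$ with $(1-2\eta)^{2s}\le\frac12$. For small $E$, Proposition 3 gives
$$N(E)\ge\frac{F(E/4)^\ell}{2\ell}\ge2^{-\ell}F(E/4)^\ell\ge F(E/4)^{(1+s)\ell},\qquad \ell=O(E^{-1/b}).$$
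This is the lower bound in (5). One pair $c,C$ serves for both bounds, because decreasing $c$ and increasing $C$ only weakens them.

For small $E$, put $g(E)=\ln|\ln F(E)|$. Taking logarithms twice in (5) yields
$$g(CE)+\ln c\ \le\ \ln|\ln N(E)|-\frac1b|\ln E|\ \le\ g(cE)+\ln C .\tag{9}$$
The function $g$ is bounded below near $0$, because $F\le(1-2\eta)^2$ there. Dividing (9) by $\ln E<0$ gives (2). It also shows that (3) is equivalent to $g(E)=o(|\ln E|)$. ∎

*Proof of Theorem A.* Since $\beta_i\le b$, we have $f(k)\ge c'|k-k_i|^b$ near each zero $k_i$, for some $c'>0$. Away from the zeros, $f$ is bounded below by a positive constant, by continuity. Hence $I(E)=O(E^{1/b})$. If $k_0$ is a zero of order $b$, then $f(k_0+k)/|k|^b$ is bounded on $0<|k|\le\pi$. So (4) holds, and Theorem B gives (2).

If $F(E)\ge CE^\kappa$ for small $E$, then $g(E)\le\ln|\ln E|+O(1)$. As $g$ is bounded below, $g(E)=o(|\ln E|)$, and (3) follows. ∎

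## 5. Two remarks

**Higher dimensions.** Proposition 2 and its proof hold verbatim on $\mathbb Z^d$, with $I(E)$ the normalized measure of $\{f\le E\}\subset\mathbb T^d$. In Proposition 3, use cubes of $\ell=(mn)^d$ sites, a product of $d$ one-dimensional trial functions, and $|k|^b\le d^{b/2}\sum_i|k_i|^b$. Theorem B therefore holds on $\mathbb Z^d$, with $1/b$ replaced by $d/b$ in (2)–(5). This includes the Lifshitz tail theorems of [2] and [3].

**Other kinetic terms.** Proposition 2 uses only that $T\ge0$ and that $P=1_{[0,\lambda]}(T)$ satisfies $\|P\delta_x\|^2\le\rho$ for all $x$. It therefore applies to any bounded $T\geq 0$ on $\ell^2$ of a countable set, and to any finite subset $\Lambda$.

For example, suppose that $\langle\delta_x,e^{-sT}\delta_x\rangle\le Cs^{-\gamma}$ for all $x$ and all $s\ge1$. Since $P\le e^{1-T/\lambda}$, we may take $\rho=eC\lambda^\gamma$ for $\lambda\le1$. This gives $\mathbb E\,\mathcal N_\Lambda(E)\le|\Lambda|\exp(-cE^{-\gamma})$ for small $E$. Shou, Wang and Zhang [16] prove such a bound on graphs from a Neumann gap assumption, and leave open whether heat kernel bounds would suffice. For this upper bound, the on-diagonal estimate above is enough.

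## Appendix. Existence of the limit (1)

Let $a_j$ be the Fourier coefficients of $f$, and let $R=1_\Lambda T1_{\Lambda^c}+1_{\Lambda^c}T1_\Lambda$. Then $H-R=H_\Lambda\oplus H_{\Lambda^c}$. Since $\sum_j|a_j|^2<\infty$, dominated convergence gives
$$\|R\|_{\mathrm{HS}}^2=2\sum_j\min(|j|,|\Lambda|)\,|a_j|^2=o(|\Lambda|).$$
For $\operatorname{Im}z>0$, the resolvent identity and the Cauchy–Schwarz inequality give
$$\Bigl|\operatorname{Tr}(H_\Lambda-z)^{-1}-\sum_{x\in\Lambda}\langle\delta_x,(H-z)^{-1}\delta_x\rangle\Bigr|\le\frac{|\Lambda|^{1/2}\|R\|_{\mathrm{HS}}}{(\operatorname{Im}z)^2}=o(|\Lambda|).$$
By the ergodic theorem, almost surely
$$|\Lambda|^{-1}\operatorname{Tr}(H_\Lambda-z)^{-1}\to\mathbb E\langle\delta_0,(H-z)^{-1}\delta_0\rangle$$
for all $z$ in a countable dense subset of the upper half-plane. This convergence of Stieltjes transforms implies weak convergence of the corresponding probability measures. So the first limit in (1) exists, and equals $\mathbb E\langle\delta_0,1_{(-\infty,E]}(H)\delta_0\rangle$, at every continuity point of this function of $E$. The second limit follows by bounded convergence.

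At the remaining, at most countably many, energies, $N$ may be given any value that keeps it nondecreasing. This includes the limit (1) wherever it exists. Comparing with continuity points in $(E/2,E)$ and $(E,2E)$ extends (5) to these energies, after a change of $c$ and $C$.
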